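\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\m}{\mathcal}
\newcommand{\ff}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\title{The Erd\H os--Rothschild problem for $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which family $\ff\subset\binom{[n]}k$ has the most $r$-colourings in which every colour class is $t$-intersecting? Hoppen, Kohayakawa and Lefmann showed that for very large $n$ it is a union of $\lceil r/3\rceil$ stars. We prove that there is an absolute constant $C$ such that, for all $r\ge4$, all $t$ and $n\ge Cr\max\{k-t,\log r\}$, every optimal family is a union of at most $\lceil r/3\rceil$ Frankl families, the families that appear in the Complete Intersection Theorem. We also disprove the conjecture of Hoppen, Kohayakawa and Lefmann on the position of the stars for $k<2t$. The main tool is an approximation theorem for large $t$-intersecting families that is uniform in $t$.
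\end{abstract}
\maketitle

\section{Introduction}

Write $\binom{[n]}k$ for the set of $k$-element subsets of $[n]=\{1,\dots,n\}$. A family $\ff\subset\binom{[n]}k$ is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. We always assume that $k>t\ge1$ and $n>2k-t$, and we put $d=k-t$. For a set $X\subset[n]$ of size $t+2i$, where $0\le i\le d$, the \emph{Frankl family with centre $X$} is
\[
\m D(X)=\Big\{A\in\binom{[n]}k:|A\cap X|\ge t+i\Big\}=\Big\{A\in\binom{[n]}k:|A\sd X|\le d\Big\}.
\]
It is $t$-intersecting, and for $i=0$ it is called a \emph{star}. By the theorem of Erd\H os, Ko and Rado \cite{EKR}, in the sharp form due to Frankl \cite{F} and Wilson \cite{Wil}, stars are largest $t$-intersecting families exactly when $n\ge(t+1)(d+1)$. For all $n$ we have the Complete Intersection Theorem.

\begin{thm}[Ahlswede and Khachatrian \cite{AK}]
The maximum size $M=M(n,k,t)$ of a $t$-intersecting family in $\binom{[n]}k$ is attained by a Frankl family.
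\end{thm}

In 1974 Erd\H os and Rothschild \cite{E} asked which graph on $n$ vertices has the most edge colourings without a monochromatic triangle (cf.\ \cite{ABKS}). Hoppen, Kohayakawa and Lefmann \cite{HKL} posed the same question for intersections. A \emph{colouring} of $\ff$ is a map $\ff\to[r]$ all of whose colour classes are $t$-intersecting. Let $c(\ff)$ be the number of colourings, and call $\ff$ \emph{optimal} if it maximizes $c(\ff)$ among the subfamilies of $\binom{[n]}k$. They found the optimal families for $r\le 4$ and large $n$, and proved the following for more colours.

\begin{thm}[Hoppen, Kohayakawa and Lefmann \cite{HKL}]\label{thmhkl}
Let $r\ge5$ and $n>n_0(k,t,r)$. Every optimal family is a union of $\lceil r/3\rceil$ stars. If $k\ge2t-1$, their centres are pairwise disjoint. If $k\le2t-2$, any two centres $T,T'$ satisfy $|T\cup T'|>k$.
\end{thm}

Clemens, Das and Tran \cite{CDT} reproved this with explicit bounds on $n$, by a method that also applies to vector spaces and permutations. Their result lies in the range where stars are the largest $t$-intersecting families, and leaves open what happens in the range of the Complete Intersection Theorem.

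A second question concerns $k\le2t-2$. Here all families allowed by Theorem~\ref{thmhkl} have asymptotically the same number of colourings, and the following was conjectured.

\begin{conj}[{\cite[Conjecture 6.1]{HKL}}]\label{conj}
Let $r\ge5$, $k\le2t-2$ and let $n$ be large. Then any two centres $T,T'$ of an optimal family satisfy $|T\cap T'|=2t-k-1$, that is, $|T\cup T'|=k+1$.
\end{conj}

Hoppen, Kohayakawa and Lefmann also asked which of the configurations with this property is the best.

Our main result describes the optimal families for all $t$. Below, $C$ is a sufficiently large absolute constant and logarithms are natural.

\begin{thm}\label{thmmain}
Let $r\ge4$ and $n\ge Cr\max\{k-t,\log r\}$. Then every optimal family is a union of $s$ Frankl families, each of size at least $0.99M$. Here $s=\lceil r/3\rceil$, or $r\equiv1\pmod3$ and $s=\lfloor r/3\rfloor$.
\end{thm}

For fixed $r$ this covers all triples $(n,k,t)$ in which $n/(k-t)$ exceeds a constant. In particular, Frankl families with arbitrarily large $i$ occur in optimal families. In this generality we do not determine the sizes and the relative position of the centres. When stars dominate, we obtain the exact answer.

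\begin{thm}\label{thmexact}
Let $r\ge5$, $k\ge2t-1$ and $n\ge C\big((r+t)(k-t)+r\log r\big)$. A family is optimal if and only if it is a union of $\lceil r/3\rceil$ stars with pairwise disjoint centres.
\end{thm}

Thus for $t=1$ it is enough that $n\ge Cr(k+\log r)$. Our last result settles Conjecture~\ref{conj} in the negative, and answers the accompanying question when $r$ is not too large.

\begin{thm}\label{thmconj}
Let $r\ge5$, $t+2\le k\le2t-2$ and $n>n_0(k,t,r)$. Put $s=\lceil r/3\rceil$ and $\mu=\lfloor(k+1)/(d+1)\rfloor$.
\begin{itemize}
\item[(i)] If $s\le\mu$, the optimal family is unique up to isomorphism. Its centres are $Z\setminus P_1,\dots,Z\setminus P_s$, where $|Z|=k+1$ and the $P_j$ are pairwise disjoint $(d+1)$-subsets of $Z$.
\item[(ii)] If $\mu=2$, then Conjecture~\ref{conj} holds.
\item[(iii)] If $\mu<s\le(4/3)^{t-(d+2)^2}$, or if $(k,t,r)=(14,12,18)$, then no optimal family has the form predicted by Conjecture~\ref{conj}.
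\end{itemize}
\end{thm}

To prove Theorem~\ref{thmmain} we approximate each colour class by a Frankl family and then show that the remainder is empty. This is the general scheme of the spread approximation method of Kupavskii and Zakharov \cite{KZ}, by which Frankl and Kupavskii \cite{FK} obtained unions of Frankl families as the solutions of the Hajnal--Rothschild problem. Like the spread lemma \cite{ALWZ}, our argument fits a member of a family into a random set up to a small fragment. We do this by a sequential coupling in the style of Marton \cite{Mar}, which loses no logarithmic factors. For fixed $t$, stability results related to our approximation theorem were proved by Friedgut \cite{Fri} and by Ellis, Keller and Lifshitz \cite{EKL}. The reduction from colourings to tuples of maximal families follows \cite{CDT}.

\subsection{Organization of the paper}
Section~\ref{sectools} contains three lemmas. In Section~\ref{secconj} we prove Theorem~\ref{thmconj}, which needs only the first of them. Section~\ref{secout} outlines the proof of the main theorem. The approximation theorem is proved in Section~\ref{secapprox} and is applied to tuples of families in Section~\ref{sectuples}. In Section~\ref{secmain} we deduce Theorems~\ref{thmmain} and~\ref{thmexact}.

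\section{Maximal families, spheres and random sets}\label{sectools}

The first lemma is essentially due to Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS}.

\begin{lem}\label{lemcount}
A family $\ff\subset\binom{[n]}k$ has at most $(|\ff|+1)^{4^{d+1}}$ maximal $t$-intersecting subfamilies.
\end{lem}
\begin{proof}
For $\m G\subset\ff$ let $\Gamma(\m G)$ consist of the members of $\ff$ that meet every member of $\m G$ in at least $t$ elements. A maximal $\m I$ satisfies $\Gamma(\m I)=\m I$. Take a minimal $\m G=\{A_1,\dots,A_m\}\subset\m I$ with $\Gamma(\m G)=\m I$. By minimality there are $B_1,\dots,B_m\in\ff$ with $|A_i\cap B_i|\le t-1$ and $|A_i\cap B_j|\ge t$ for $i\ne j$. F\"uredi \cite{Fu} proved that any $k$-sets with these properties satisfy $m\le\binom{2(k-t+1)}{k-t+1}\le4^{d+1}$. Finally, $\m G$ determines $\m I$.
\end{proof}

Put $h=n/d$. In the rest of this section $k\le n/2$, and $h$ exceeds a large absolute constant. For $X\subset[n]$ consider the sphere
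\[
\m S(X,m)=\Big\{A\in\binom{[n]}k:|A\sd X|=m\Big\}.
\]
The numbers $a=|X\setminus A|$ and $b=|A\setminus X|$ are the same for all its members, since $a+b=m$ and $a-b=|X|-k$. So a non-empty sphere has size
\[
\sigma(a,b)=\binom{|X|}a\binom{n-|X|}b=\binom{k+a-b}a\binom{n-k-a+b}b .
\]

\begin{lem}\label{lemsphere}
\begin{itemize}
\item[(i)] We have $|\m S(X,m)|\le(5/h)^{d-m}M$ for $m\le d$, and $|\m S(X,m)|\le(2h)^{m-d}M$ for $m\ge d$.
\item[(ii)] Each element lies in $A\sd X$ for at most $5M/h$ sets $A\in\m S(X,d)$.
\item[(iii)] Two Frankl families with distinct centres share at most $20M/h$ sets.
\end{itemize}
\end{lem}
\begin{proof}
(i) A sphere of radius $d$ is $t$-intersecting, so $\sigma(a,b)\le M$ if $a+b=d$. Next,
\[
\frac{\sigma(a,b+1)}{\sigma(a,b)}=\frac{k-b}{k-b+a}\cdot\frac{n-k-a+b+1}{b+1}.
\]
For $a+b<d$ this is at least $\frac12(h/2-1)\ge h/5$, which gives the first bound. The ratio is always at most $n/(b+1)$, and symmetrically $\sigma(a+1,b)/\sigma(a,b)\le n/(a+1)$. So if $a+b>d$, then decreasing the larger of $a,b$ by one divides $\sigma$ by at most $2h$. This gives the second bound.

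(ii) If $x\in A\sd X$, then $A\in\m S(X\sd\{x\},d-1)$.

(iii) If $A\in\m S(X,d)\cap\m D(X')$, then $A\sd X$ contains at least half of $X\sd X'$. By (ii) and double counting, there are at most $10M/h$ such $A$. By (i), also $|\m D(X)\setminus\m S(X,d)|\le10M/h$.
\end{proof}

A \emph{$p$-random set} contains each element of $[n]$ independently with probability $p$. Fix
\[
q=\frac1{31},\qquad\theta=\frac{60}h,\qquad L=\log\frac q{e\theta}=\log h-O(1).
\]
We write $x_+=\max\{x,0\}$ and $x_-=(-x)_+$.

\begin{lem}\label{lemcouple}
Let $m\le4d$, let $A$ be uniformly distributed on a non-empty family $\m G\subset\m S(X,m)$, and put $Y=A\sd X$. Then $Y$ can be coupled with a $q$-random set $W$ so that
\[
\E|Y\setminus W|\le\frac1L\Big(\log\frac{4M}{|\m G|}+(m-d)_+\log(2h)\Big).
\]
\end{lem}
\begin{proof}
Let $a,b$ be the parameters of the sphere. Let $U$ be a $\theta$-random set, and let $\Omega$ be the event that $|U\cap X|\ge a$ and $|U\setminus X|\ge b$. We first show that
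\begin{equation}\label{eqomega}
\sigma(a,b)/\Pr[\Omega]\le4M(2h)^{(m-d)_+}.
\end{equation}
A binomial variable is at least the integer part of its mean with probability at least $1/2$. Since $n-|X|\ge n/4$, we have $b\le\theta(n-|X|)$. So if $a\le\theta|X|$, then $\Pr[\Omega]\ge1/4$ and Lemma~\ref{lemsphere}(i) applies. If $a>\theta|X|$, then
\[
\Pr[|U\cap X|\ge a]\ge\binom{|X|}a\theta^a(1-\theta)^{|X|}\ge\binom{|X|}a\Big(\frac\theta{e^2}\Big)^a.
\]
As $e^2/\theta\le h/8\le(n-k)/m$, we get
\[
\frac{\sigma(a,b)}{\Pr[\Omega]}\le2\Big(\frac{n-k}m\Big)^a\binom{n-k+b}b\le2\binom{n-k+m}m\le2(2h)^{(m-d)_+}\binom{n-t}d.
\]
The last binomial coefficient is the size of a star, so \eqref{eqomega} follows.

Draw a pair $(a',b')$, independently of $Y$, from the law of $(|U\cap X|,|U\setminus X|)$ given $\Omega$. Extend $Y$ uniformly at random to a set $Y^+$ with $a'$ elements in $X$ and $b'$ elements outside $X$. If $\m G$ were the whole sphere, then $Y^+$ would have the law of $U$ given $\Omega$. Hence the law of $Y^+$ is pointwise at most $\sigma(a,b)/(|\m G|\Pr[\Omega])$ times the law of $U$. By \eqref{eqomega}, the relative entropy $D$ of $Y^+$ with respect to $U$ is at most $\log(4M/|\m G|)+(m-d)_+\log(2h)$.

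Let $\alpha_x$ be the conditional probability that $x\in Y^+$ given $Y^+\cap[x-1]$. Take independent uniform variables $\omega_1,\dots,\omega_n\in[0,1]$. For $x=1,\dots,n$ put $x$ in $Y^+$ if $\omega_x\le\alpha_x$, and in $W$ if $\omega_x\le q$. Then sample $Y$ from its conditional law given $Y^+$. We have $\E|Y\setminus W|\le\sum_x\E(\alpha_x-q)_+$. By the chain rule, $D=\sum_x\E\,\varphi(\alpha_x)$, where
\[
\varphi(\alpha)=\alpha\log\frac\alpha\theta+(1-\alpha)\log\frac{1-\alpha}{1-\theta}\ge0 .
\]
Since $(1-\alpha)\log(1-\alpha)\ge-\alpha$, for $\alpha\ge q$ we have $\varphi(\alpha)\ge\alpha\log\frac\alpha{e\theta}\ge\alpha L$. Thus $\E|Y\setminus W|\le D/L$.
\end{proof}

\section{The conjecture of Hoppen, Kohayakawa and Lefmann}\label{secconj}

In this section $k,t,r$ are fixed as in Theorem~\ref{thmconj}, so $d\ge2$, and $n\to\infty$. A \emph{configuration} is a collection $\m T=\{T_1,\dots,T_s\}$ of $t$-sets with $|T_i\cup T_j|\ge k+1$ for $i\ne j$. The stars $\m S_i=\m D(T_i)$ are then pairwise disjoint. By Theorem~\ref{thmhkl}, every optimal family is $\ff(\m T)=\bigcup_i\m S_i$ for some configuration $\m T$.

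Put $f=3s-r\in\{0,1,2\}$. Let $y_1,\dots,y_{s-1}$ be a uniformly random ordering of $f$ copies of $(3/2)^{d+1}$ and $s-1-f$ copies of $(4/3)^{d+1}$. For a $(k+1)$-set $Z$, let $m_Z$ be the number of centres contained in $Z$. Define
\[
\psi(m)=m\big(\E[y_1\cdots y_{m-1}]-1\big),\qquad\Psi(\m T)=\sum_{Z:\,m_Z\ge2}\psi(m_Z).
\]

\begin{thm}\label{thmpsi}
If $n$ is large and $\ff(\m T)$ is optimal, then $\m T$ maximizes $\Psi$ among all configurations.
\end{thm}

\subsection{Proof of Theorem~\ref{thmpsi}}
Put $\ff=\ff(\m T)$, $N=\binom{n-t}d$ and
\[
H=N-\binom{n-k-1}d=(d+1+o(1))\frac{n^{d-1}}{(d-1)!}.
\]
Call a $t$-intersecting subfamily of $\ff$ \emph{mixed} if it meets at least two of the stars. A \emph{flag} is a pair $(i,Z)$ with $|Z|=k+1$, $T_i\subset Z$ and $m_Z\ge2$. It defines the $t$-intersecting family
\[
\m J(i,Z)=\{A\in\m S_i:A\cap(Z\setminus T_i)\ne\emptyset\}\cup\{A\in\ff:A\subset Z\}.
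\]
This family has $H$ sets in $\m S_i$, and $d+1$ sets in $\m S_j$ for every other $T_j\subset Z$.

\begin{lem}\label{lemmixed}
A mixed family is contained in some $\m J(i,Z)$ or has size at most $(\frac d{d+1}+o(1))H$. The same bound holds for the intersection of the families of two distinct flags.
\end{lem}
\begin{proof}
If $B\in\m S_j$ and $j\ne i$, then $|B\cap T_i|\le|T_j\cap T_i|+d\le t-1$. Equality forces $B\cup T_i=T_j\cup T_i$, a set of size $k+1$.

Let $\m I$ be mixed. If some $B\in\m I$ has $|B\cap T_i|\le t-2$, then every member of $\m I\cap\m S_i$ has two elements in $B\setminus T_i$, so $|\m I\cap\m S_i|=O(n^{d-2})$. If this happens for all $i$, then $|\m I|=o(H)$.

Otherwise there is an $i$ such that $(i,B\cup T_i)$ is a flag for every $B\in\m I\setminus\m S_i$. Then $|\m I\setminus\m S_i|=O(1)$, and every member of $\m I\cap\m S_i$ meets each of the $(d+1)$-sets $B\setminus T_i$. If these sets coincide, then $\m I$ lies in some $\m J(i,Z)$. If not, we use that at most $d\binom{n-t-1}{d-1}+O(n^{d-2})$ members of $\m S_i$ meet two given distinct $(d+1)$-sets disjoint from $T_i$. This also proves the second statement for two flags with the same $i$. Families of flags with different $i$ share $O(1)$ sets.
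\end{proof}

The number $c_0$ of colourings without a mixed class depends only on $r,s,N$, and not on $\m T$. We count the remaining colourings.

By Lemmas~\ref{lemcount} and~\ref{lemmixed}, the mixed classes can be chosen in $2^{O(n^{d-1})}=2^{o(N)}$ ways, and they cover no star. Every other colour that is used belongs to a single star. Say that $g_j\ge1$ of these colours belong to $\m S_j$, so $\sum_j g_j\le r-1$. The maximum of $\prod_j g_j$ is $P=2^{f+1}3^{s-f-1}$. It is attained only when $f+1$ of the $g_j$ equal $2$ and the others equal $3$, and then $\sum_j g_j=r-1$. The colourings with a smaller product number at most $2^{o(N)}(P-1)^N=o(P^N)$. These include all colourings with two mixed classes, or with a mixed class and an unused colour. Therefore
\begin{equation}\label{eqmixed}
c(\ff)=c_0+rP^N\sum_\pi\ \sum_{\m I\text{ mixed}}\ \prod_{j=1}^sg_j^{-|\m I\cap\m S_j|}+o(P^N),
\end{equation}
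where $\pi$ runs over the distributions of $r-1$ colours among the stars with product $P$.

Fix $\pi$. The subfamilies of a family $\m J$ contribute at most $(3/2)^{|\m J|}$ to the inner sum, and $H=\Omega(n)$. So by Lemmas~\ref{lemcount} and~\ref{lemmixed}, the mixed families that lie in no $\m J(i,Z)$, or in more than one, contribute $o((3/2)^H)$. The mixed subfamilies of $\m J(i,Z)$ contribute
\[
\Big(1+\frac1{g_i}\Big)^H\Big(\prod_{j\ne i:\ T_j\subset Z}\Big(1+\frac1{g_j}\Big)^{d+1}-1\Big)+O(1).
\]
This is $o((3/2)^H)$ unless $g_i=2$. If $\pi$ is chosen uniformly subject to $g_i=2$, then the numbers $(1+1/g_j)^{d+1}$, $j\ne i$, are distributed as $y_1,\dots,y_{s-1}$. Summing over $\pi$ and over the flags in \eqref{eqmixed}, we obtain
\[
c(\ff(\m T))=c_0+\lambda P^N(3/2)^H\big(\Psi(\m T)+o(1)\big),
\]
where $\lambda>0$ depends only on $r$. There are finitely many configurations up to isomorphism, so the theorem follows.\qed

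\subsection{Proof of Theorem~\ref{thmconj}}
Put $u(x)=\E[y_1\cdots y_x]$. By exchangeability,
\[
u(x+2)-2u(x+1)+u(x)=\E\big[y_1\cdots y_x(y_{x+1}-1)(y_{x+2}-1)\big]>0 .
\]
Hence $\psi(m)/\binom m2=2(u(m-1)-u(0))/(m-1)$ is positive and strictly increasing for $2\le m\le s$.

Two centres lie in at most one common $(k+1)$-set. So $\sum_Z\binom{m_Z}2\le\binom s2$, with equality exactly when $\m T$ is as in Conjecture~\ref{conj}. Also, the centres inside $Z$ have pairwise disjoint complements in $Z$, each of size $d+1$. Thus $m_Z\le\mu$.

(i) We have $\Psi(\m T)\le\psi(s)$, with equality exactly when one $Z$ contains all the centres. This is possible for $s\le\mu$.

(ii) If $\mu=2$, then $\Psi(\m T)=\psi(2)\sum_Z\binom{m_Z}2$. The value $\psi(2)\binom s2$ is attained by a sunflower with kernel of size $t-d-1$.

(iii) Let $s>\mu$ and let $\m T$ be as in Conjecture~\ref{conj}. We claim that $m_Z\le d+2$ for every $Z$. Since $s>\mu$, some centre $T$ has $z=|T\setminus Z|\ge1$, and then $|Z\setminus T|=d+1+z$. Each centre $T_j\subset Z$ has $|T_j\setminus T|=d+1$, so $Z\setminus T_j$ contains exactly $z$ elements of $Z\setminus T$. Hence $m_Zz\le d+1+z$, which proves the claim. In both cases of (iii) we have $s\ge d+2$ (see below), and so
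\begin{equation}\label{eqequi}
\Psi(\m T)\le\binom s2\psi(d+2)\Big/\binom{d+2}2 .
\end{equation}
On the other hand, there is a configuration $\m T'$ with $\Psi(\m T')\ge\lfloor s/\mu\rfloor\psi(\mu)$. Take $\lfloor s/\mu\rfloor$ disjoint $(k+1)$-sets, put $\mu$ centres in each, and make the remaining centres disjoint from everything else.

Put $\alpha=(4/3)^{d+1}$. For $(k,t,r)=(14,12,18)$ we have $d=2$, $\mu=5$, $s=6$, $f=0$ and $\alpha=64/27$. Then $\Psi(\m T)\le10(\alpha^3-1)<124$, while $\Psi(\m T')\ge5(\alpha^4-1)>152$.

In the general case $(d+1)\mu\ge t+1$, so the assumption gives $s\le\alpha^{\mu-d-3}$. In particular, $s>\mu\ge d+4$. Since $f\le2$ and $(9/8)^2<4/3$, we have $\psi(d+2)\le(d+2)\alpha^{d+2}$. By \eqref{eqequi},
\[
\Psi(\m T)\le\frac{s^2}3\alpha^{d+2}\le\frac s3\alpha^{\mu-1}<\frac s2(\alpha^{\mu-1}-1)\le\Psi(\m T').
\]
In both cases $\ff(\m T)$ is not optimal, by Theorem~\ref{thmpsi}.\qed

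\section{Proof outline}\label{secout}

Replacing all sets by their complements changes $k$ to $n-k$ and $t$ to $n-2k+t$. It preserves $d$, $M$, the class of Frankl families and the number of colourings. So from now on $k\le n/2$.

The proof of Theorem~\ref{thmmain} has three stages. First we study one $t$-intersecting family of size at least $M/25$. We choose a centre by majority vote, and use Lemma~\ref{lemcouple} to show that almost all of the family lies in the corresponding Frankl family. Moreover, the sets outside the Frankl family exclude many more sets inside it.

Next we consider $r$-tuples of $t$-intersecting families that support almost as many colourings as possible. Each family in such a tuple is large, so the first stage applies to it. Exchanging colours shows that the centres coincide in groups, nearly all of size three. It follows that the remainders are empty.

Finally, by Lemma~\ref{lemcount}, almost all colourings of an optimal family come from such tuples. This determines the family.

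\section{Approximating a large $t$-intersecting family}\label{secapprox}

\begin{thm}\label{thmapprox}
Let $k\le n/2$, and let $h=n/d$ exceed a large absolute constant. For every $t$-intersecting family $\m I$ with $|\m I|\ge M/25$ there is a Frankl family $\m D(X)$ such that the remainder $\m R=\m I\setminus\m D(X)$ satisfies the following.
\begin{itemize}
\item[(i)] $|\m R|\le e^{-h/10^5}M$.
\item[(ii)] If $\m R\ne\emptyset$, then $|\m D(X)\setminus\m I|\ge\frac1{300}\max\big\{\sqrt{|\m R|M},\,2^{-d}M\big\}$.
\end{itemize}
\end{thm}

We shall use repeatedly that $|A\sd A'|\le2d$ for all $A,A'\in\m I$.

\subsection{Finding the centre}
Let $X$ consist of the elements that lie in more than half of the members of $\m I$.

\begin{lem}\label{lemcentre}
At least half of the members of $\m I$ lie in $\m S(X,d)$.
\end{lem}
\begin{proof}
Let $A$ be uniform on $\m I$, and put $Y=A\sd X$ and $\xi=|Y|-d$. Then $\Pr[x\in Y]\le1/2$ for every $x$. The set $X$ minimizes $\E|A\sd X|$, so $\E|Y|\le2d$. Thus some member of $\m I$ is within distance $2d$ of $X$, and $|Y|\le4d$ always. By Lemma~\ref{lemsphere}(i),
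\[
\E\xi_-\le25\sum_{j\ge1}j(5/h)^j\le500/h .
\]

Apply Lemma~\ref{lemcouple} to each non-empty family $\m I\cap\m S(X,m)$, and mix the resulting couplings. This couples $Y$ with a $q$-random set $W$ so that $K=Y\setminus W$ satisfies
\[
L\,\E|K|\le\log100+\mathrm{Ent}(\xi)+\log(2h)\,\E\xi_+ ,
\]
where $\mathrm{Ent}$ is the Shannon entropy. Comparison with the distribution $2^{-|j|}/3$ on $\mathbb Z$ gives $\mathrm{Ent}(\xi)\le\log3+\log 2\cdot\E|\xi|$. Therefore
\begin{equation}\label{eqfrag}
L\,\E|K|\le6+\log(4h)\,\E\xi_+ .
\end{equation}

Now take disjoint $q$-random sets $W,W'$: independently, each element goes to $W$ with probability $q$, to $W'$ with probability $q$, and to neither otherwise. Given $(W,W')$, sample $Y$ from its conditional law given $W$. Independently, sample $Y'$ in the same way from $W'$. Put $K=Y\setminus W$ and $K'=Y'\setminus W'$. Then
\[
Y\cap Y'\subset(K\cap W')\cup(K'\cap W)\cup(K\cap K').
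\]
Given $Y$ and $W$, an element outside $W$ lies in $W'$ with probability $q/(1-q)=1/30$. So each of the first two sets has expected size $\E|K|/30$.

For the third set, put $f_x(W)=\Pr[x\in K\mid W]$. Then $0\le f_x\le1$ and $\E f_x\le1/2$. The indicators of an element being in $W$ and in $W'$ have correlation $-1/30$. Expanding $f_x$ in the orthonormal $q$-biased Fourier basis (cf.\ Witsenhausen \cite{Wit}), we get
\begin{align*}
\Pr[x\in K\cap K']&=\E f_x(W)f_x(W')=\sum_{T\subset[n]}\Big(-\frac1{30}\Big)^{|T|}\widehat{f_x}(T)^2\\
&\le(\E f_x)^2+\frac1{30}\E f_x^2\le\Big(\frac12+\frac1{30}\Big)\E f_x .
\end{align*}
Summing over $x$ and adding the three terms gives $\E|Y\cap Y'|\le0.6\,\E|K|$.

Since $|Y|+|Y'|-2|Y\cap Y'|\le2d$ always, we have $\E\xi\le0.6\,\E|K|$. For large $h$ we have $0.6\log(4h)\le\frac23L$, so \eqref{eqfrag} yields
\[
\E\xi_+\le\frac{500}h+\frac4L+\frac23\,\E\xi_+ .
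\]
Hence $\Pr[\xi\ne0]\le\E|\xi|=O(1/\log h)$, which is less than $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmapprox}}
Put $\m S=\m S(X,d)$. By Lemma~\ref{lemcentre}, $M/50\le|\m I\cap\m S|\le|\m S|\le M$. In particular, $|X|=t+2i$ for some $0\le i\le d$. For $A\in\m S$, the set $A\sd X$ has $i$ elements in $X$ and $d-i$ outside. By Lemma~\ref{lemsphere}(ii),
\[
\frac i{|X|}\le\rho\quad\text{and}\quad\frac{d-i}{n-|X|}\le\rho,\qquad\text{where }\rho=\frac{250}h .
\]

Assume that $\m R\ne\emptyset$, and put $\kappa=\log(M/|\m R|)\ge0$. Each member of $\m R$ is at distance $d+2j$ from $X$ for some $1\le j\le d$. Choose $j$ such that $\m G=\m R\cap\m S(X,d+2j)$ has size at least $2^{-j}|\m R|$. Apply Lemma~\ref{lemcouple} to $\m G$, and put $K=Y\setminus W$. For large $h$,
\[
\E|K|\le\frac{\kappa+\log4+j\log2+2j\log(2h)}L\le\kappa+3j .
\]

Call $W$ \emph{good} if it contains at most half of $X$ and at most half of $[n]\setminus X$. By Markov's inequality, $W$ is good with probability at least $1-4q>5/6$. Given $Y$ and a good $W$, choose $B\in\m S$ uniformly among the sets for which $Z=B\sd X$ is disjoint from $W$. Then each element lies in $Z$ with conditional probability at most $2\rho$, and $Y\cap Z=K\cap Z$. By symmetry, conditionally on the event that $W$ is good, $B$ is uniform on $\m S$. Finally, $|Y\sd Z|=2d+2j-2|Y\cap Z|$, and so
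\begin{equation}\label{eqkill}
|K\cap Z|<j\quad\Longrightarrow\quad B\notin\m I .
\end{equation}

(i) By \eqref{eqkill} and Markov's inequality,
\[
\frac1{50}\le\frac{|\m I\cap\m S|}{|\m S|}\le\frac{2\rho\,\E[\,|K|\mid W\text{ good}]}j\le3\rho(\kappa+3).
\]
Thus $\kappa\ge h/37500-3\ge h/10^5$.

(ii) With probability at least $1/3$, the set $W$ is good and $|K|\le2(\kappa+3j)$. Fix such $Y$ and $W$. By \eqref{eqkill} and $|\m S|\ge M/50$, it is enough to show that
\[
\Pr[\,|K\cap Z|<j\mid Y,W]\ge\tfrac12\max\{e^{-\kappa/2},2^{-d}\}.
\]
If $\kappa\le j$, then $|K|\le8j$, and $|K\cap Z|\ge j$ has probability at most $16\rho\le1/2$.

If $\kappa>j$, then $|K|\le\min\{8\kappa,3d\}$. Put $K_0=K$ if $j\le i$, and $K_0=K\setminus X$ if $j>i$. Since $|Z\cap X|=i$, in both cases $Z\cap K_0=\emptyset$ implies $|K\cap Z|<j$. As $|Y\cap X|=i+j$, we have $|K_0\cap X|\le2i\le|X|/4$. Also $|K_0\setminus X|\le3d\le(n-|X|)/4$. So, examining the elements of $K_0$ one by one, each lies in $Z$ with probability at most $4\rho$ given that the earlier ones do not. Hence $Z$ avoids $K_0$ with probability at least
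\[
(1-4\rho)^{|K|}\ge e^{-5\rho\min\{8\kappa,3d\}}\ge\max\{e^{-\kappa/2},2^{-d}\}.
\]
This completes the proof.\qed

\section{Tuples of nearly maximum weight}\label{sectuples}

In this section the assumptions of Theorem~\ref{thmmain} hold, so $h\ge Cr$. Let $\mathbf I=(\m I_1,\dots,\m I_r)$ be a tuple of $t$-intersecting families. Let $m_{\mathbf I}(A)$ be the number of colours $c$ with $A\in\m I_c$, and define the \emph{weight}
\[
w(\mathbf I)=\sum_{A\in\bigcup_c\m I_c}\log m_{\mathbf I}(A).
\]
A colouring is \emph{compatible} with $\mathbf I$ if the class of each colour $c$ lies in $\m I_c$. The family $\bigcup_c\m I_c$ has exactly $e^{w(\mathbf I)}$ compatible colourings. Deleting one set from one family lowers the weight by at most $\log2$. Let $V_r$ be the maximum weight of an $r$-tuple.

Put $\gamma=10^{-4}$ and $\Delta=r4^{d+2}\log(rM+1)$. Since $M\ge\binom{n-t}d\ge(h/2)^d$ and $r\le h$, we have
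\[
\frac M\Delta\ge\frac{(h/8)^d}{32rd\log h}.
\]
For $d=1$ we also have $h\ge Cr\log r$. So, for large $C$,
\begin{gather}
\frac{20r}h\le\gamma,\qquad\Delta\le\frac{\gamma M}2,\qquad re^{-h/10^5}\le\frac\gamma2,\label{eqpar1}\\
e^{h/(2\cdot10^5)}>600r^2,\qquad\text{and}\qquad M>600\cdot2^dr\Delta\ \text{ if }d\ge3.\label{eqpar2}
\end{gather}
By Lemma~\ref{lemsphere}(iii), a Frankl family shares at most $\gamma M$ sets with the union of any $r$ Frankl families with other centres. Note also that there are at least $n>2r$ centres $X$ with $|\m D(X)|=M$.

Call a map $\pi:[r]\to[s]$ \emph{admissible} if all its fibres have size $3$, with one of the following possible exceptions: one fibre of size $2$, two fibres of size $2$, or one fibre of size $4$. Then $s$ is as in Theorem~\ref{thmmain}.

\begin{thm}\label{thmtuple}
Let $w(\mathbf I)\ge V_r-\Delta$. Then there are Frankl families $\m B_1,\dots,\m B_s$ with distinct centres and an admissible map $\pi$ such that $\m I_c\subset\m B_{\pi(c)}$ for every $c$. Moreover, each $\m B_j$ has size at least $0.998M$, and all but $\gamma M$ of its members lie in $\bigcup_c\m I_c$.
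\end{thm}

\subsection{The value of one colour}

\begin{lem}\label{lemmarginal}
We have $V_r\ge V_{r-1}+M/25$.
\end{lem}
\begin{proof}
Use $\lfloor(r-1)/2\rfloor$ largest Frankl families with distinct centres, each of them twice. This gives
\[
V_{r-1}\ge\lfloor(r-1)/2\rfloor(1-\gamma)M\log2\ge(r-1)M/5 .
\]
Let $\mathbf J$ be an $(r-1)$-tuple of weight $V_{r-1}$, with union $\m U$, and write $m=m_{\mathbf J}$. Since $\log x\le x/10+1.4$ and $\sum_Am(A)\le(r-1)M$, we get $|\m U|\ge(r-1)M/14$.

Appending a second copy of $\m J_c$ increases the weight by $\sum_{A\in\m J_c}\log(1+1/m(A))$. The sum of these gains over all $c$ is
\[
\sum_{A\in\m U}m(A)\log\big(1+1/m(A)\big)\ge|\m U|\log2 .
\]
So one of them is at least $(M/14)\log2>M/25$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmtuple}}
By Lemma~\ref{lemmarginal}, $|\m I_c|\log2\ge w(\mathbf I)-V_{r-1}\ge M/25-\Delta$, and thus $|\m I_c|\ge M/25$ for every $c$. Theorem~\ref{thmapprox} gives centres $X_c$ and remainders $\m R_c$. Put $\mathbf B=(\m D(X_1),\dots,\m D(X_r))$. By \eqref{eqpar1},
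\[
w(\mathbf B)\ge w(\mathbf I)-\sum_c|\m R_c|\ge V_r-\gamma M .
\]
Let $\m B_1,\dots,\m B_s$ be the families in $\mathbf B$ with distinct centres, and let $\m B_j$ be used by $g_j$ colours. Define $\pi$ by $\m B_{\pi(c)}=\m D(X_c)$.

\medskip
\noindent\textbf{Step 1: $\pi$ is admissible.}
For a tuple of Frankl families consider also $w_0=\sum_j|\m B_j|\log g_j$. Giving a colour to one family, or taking a colour from it, changes $w$ and $w_0$ by amounts that differ by at most $\gamma M$. Indeed, only the sets shared with other families contribute to the difference, and each contributes at most $\log2$.

If $g_j=1$, then deleting this colour gives $V_{r-1}\ge V_r-2\gamma M$, contrary to Lemma~\ref{lemmarginal}. So all $g_j\ge2$.

Moving at most four colours to other Frankl families cannot increase $w_0$ by more than $9\gamma M$, since $w$ would then exceed $V_r$. By a \emph{new} family we mean a Frankl family of size $M$ with an unused centre.
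\begin{itemize}
\item If $g_j\ge5$, moving two colours to a new family gains at least $M\log(6/5)$. So all $g_j\le4$.
\item Moving all colours of $\m B_j$ to a new family gains at least $(M-|\m B_j|)\log2$. So $|\m B_j|\ge0.998M$.
\item The replacement $(4,4)\to(3,3,2)$, which uses a new family, gains more than $M/10$. So do the replacements $(4,2)\to(3,3)$ and $(2,2,2)\to(3,3)$.
\end{itemize}
Hence $\pi$ is admissible.

\medskip
\noindent\textbf{Step 2: the remainders are empty.}
Suppose that $x=\max_c|\m R_c|>0$, and that the maximum is attained at $c=1$. Let $\mathbf I'$ consist of the families $\m I_c\setminus\m R_c$. Then $w(\mathbf I')\ge V_r-\Delta-rx$, so
\begin{equation}\label{eqgain}
w(\mathbf B)-w(\mathbf I')\le\Delta+rx\le\gamma M .
\end{equation}
Every set contributes a non-negative amount to the left-hand side. A set $A\in\m L=\m D(X_1)\setminus\m I_1$ has $m=m_{\mathbf B}(A)\ge2$ and $m_{\mathbf I'}(A)\le m-1$. It therefore contributes at least $\log\frac m{m-1}\ge\frac1m$.

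If $d\le2$, then $|\m L|\ge M/1200$ by Theorem~\ref{thmapprox}(ii), and all but $\gamma M$ members of $\m L$ have $m\le4$. The total contribution is at least $(1/1200-\gamma)M/4>\gamma M$.

If $d\ge3$, we use $m\le r$, both parts of Theorem~\ref{thmapprox}, and \eqref{eqpar2}. The total contribution is at least
\[
\frac{|\m L|}r\ge\frac{\sqrt{xM}+2^{-d}M}{600r}>rx+\Delta .
\]
Both cases contradict \eqref{eqgain}. Thus $\m I_c\subset\m B_{\pi(c)}$ for all $c$.

Finally, each member of $\m B_j$ outside $\bigcup_c\m I_c$ contributes at least $\log2$ to the difference $w(\mathbf B)-w(\mathbf I)\le\Delta$. So there are at most $2\Delta\le\gamma M$ such sets.\qed

\section{Proof of the main theorem}\label{secmain}

\subsection{Proof of Theorem~\ref{thmmain}}
Let $\ff$ be optimal. Then $c(\ff)\ge e^{V_r}$ and $|\ff|\le rM$. Every colouring of $\ff$ is compatible with a tuple of maximal $t$-intersecting subfamilies whose union is $\ff$. By Lemma~\ref{lemcount}, there are at most $e^{\Delta/4}$ such tuples. Call such a tuple \emph{heavy} if its weight is at least $V_r-\Delta$. The other tuples account for at most
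\[
e^{V_r-3\Delta/4}\le\delta\,c(\ff)
\]
colourings, where $\delta=r^{-10}$. In particular, a heavy tuple exists.

Apply Theorem~\ref{thmtuple} to it. We get Frankl families $\m B_1,\dots,\m B_s$ with $\ff\subset\bigcup_j\m B_j$ and $|\m B_j\cap\ff|\ge0.99M$. A Frankl family with any other centre contains at most $\gamma M$ members of $\ff$. So all heavy tuples give the same set of centres. Consequently:
\begin{itemize}
\item[$(*)$] at least $(1-\delta)c(\ff)$ colourings of $\ff$ are compatible with a tuple $(\m B_{\pi(1)},\dots,\m B_{\pi(r)})$ for some admissible $\pi:[r]\to[s]$.
\end{itemize}
Suppose that some $A\in\m B_j$ is not in $\ff$. Each colouring in $(*)$ extends to $A$ in at least two ways. Hence $c(\ff\cup\{A\})\ge2(1-\delta)c(\ff)>c(\ff)$, a contradiction. Therefore $\ff=\bigcup_j\m B_j$.\qed

\subsection{Proof of Theorem~\ref{thmexact}}
Here $t\le d+1$, so $k\le n/2$ and $n>rt$. For $|X|=t+2i$ with $i\ge1$ we have
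\[
|\m D(X)|\le\binom{t+2i}i\binom{n-t-i}{d-i}\le\Big(\frac{e(t+2)d}{n-t}\Big)^i\binom{n-t}d\le\frac M2 .
\]
So stars have size $M$, and by Theorem~\ref{thmmain} an optimal family $\ff$ is a union of $s$ stars, with distinct centres $T_1,\dots,T_s$.

For a union $\ff'$ of $\lceil r/3\rceil$ or $s$ distinct stars, put $\Sigma(\ff')=\sum_\pi e^{w(\pi)}$. The sum is over the admissible maps $\pi$ from the colours to the stars, and $w(\pi)$ is the weight of the corresponding tuple. By $(*)$, we have $\Sigma(\ff)\ge(1-\delta)c(\ff)$.

Conversely, take a uniformly random colouring of $\ff'$ compatible with $\pi$. With probability at least $1-r(3/4)^{0.9M}\ge1-\delta$, every colour $c$ appears on a set that lies only in the star $\pi(c)$. Such a colouring determines $\pi$. Hence $c(\ff')\ge(1-\delta)\Sigma(\ff')$, and the optimality of $\ff$ gives
\begin{equation}\label{eqsigma}
\Sigma(\ff)\ge(1-2\delta)\Sigma(\ff').
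\end{equation}

We now separate the centres by shifting (similar comparisons appear in \cite{HKL,CDT}). Suppose that $x\in T_1\cap T_2$, and replace $x$ in $T_1$ by an element $y$ that lies in no centre. Fix $\pi$ and put $g=|\pi^{-1}(1)|$. Multiplicities change only in the pairs $A$, $A'=(A\setminus\{x\})\cup\{y\}$ with $T_1\subset A$ and $y\notin A$.

For such a pair, let $m$ be the number of colours whose centre lies in $A\setminus\{x\}$. Let $g'$ be the number of colours whose centre lies in $A$, contains $x$, and is not $T_1$. Neither $m$ nor $g'$ equals $1$. The multiplicities of $A,A'$ change from $m+g+g',\,m$ to $m+g',\,m+g$. If $g'=0$, the weight is unchanged. If $g'\ge2$, the pair multiplies $e^{w(\pi)}$ by
\[
\frac{gg'}{g+g'}\quad\text{if }m=0,\qquad\qquad1+\frac{gg'}{m(m+g+g')}\quad\text{if }m\ge2 .
\]
This factor is at least $1$, and at least $1+r^{-2}$ if $g=3$. Since $|T_1\cup T_2|\le2t-1\le k$, some pair has $g'\ge2$. Repeating the operation, we reach a union $\ff_0$ of $s$ stars with disjoint centres, and no $w(\pi)$ decreases. For $\ff_0$, all admissible maps have the same weight by symmetry.

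Suppose that $s<\lceil r/3\rceil$, and let $\ff_1$ be a union of $s+1$ stars with disjoint centres. Compare the distribution $(2,2,3,\dots,3)$ of colours on $\ff_1$ with $(4,0,3,\dots,3)$ and $(0,4,3,\dots,3)$. Since $(m+2)^2\ge(m+4)\max\{m,1\}$, the weight of the first is at least the average of the weights of the other two. Both of those equal the weight of an admissible map for $\ff_0$. The ratio of the numbers of admissible maps for $\ff_1$ and $\ff_0$ is
\[
\binom{s+1}2\frac{r!}{4\cdot6^{s-1}}\Big/\Big(s\,\frac{r!}{24\cdot6^{s-1}}\Big)=3(s+1).
\]
Thus $\Sigma(\ff_1)\ge6\Sigma(\ff)$, contrary to \eqref{eqsigma}. So $s=\lceil r/3\rceil$.

As $r\ge5$, at least a third of the admissible maps have $|\pi^{-1}(1)|=3$. If two centres of $\ff$ intersect, the computation above therefore gives
\[
\Sigma(\ff)\le\Big(1-\frac1{6r^2}\Big)\Sigma(\ff_0),
\]
which again contradicts \eqref{eqsigma}. Hence the centres are pairwise disjoint. All unions of $\lceil r/3\rceil$ stars with disjoint centres are isomorphic, so all of them are optimal.\qed

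\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. H. Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.
\bibitem{ABKS} N. Alon, J. Balogh, P. Keevash and B. Sudakov, \emph{The number of edge colorings with no monochromatic cliques}, J. London Math. Soc. 70 (2004), 273--288.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, \emph{Intersecting families of discrete structures are typically trivial}, J. Combin. Theory Ser. A 132 (2015), 224--245.
\bibitem{CDT} D. Clemens, S. Das and T. Tran, \emph{Colourings without monochromatic disjoint pairs}, European J. Combin. 70 (2018), 99--124; arXiv:1612.04510.
\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, \emph{Stability for the Complete Intersection Theorem, and the forbidden intersection problem of Erd\H os and S\'os}, J. Eur. Math. Soc. 26 (2024).
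\bibitem{E} P. Erd\H os, \emph{Some new applications of probability methods to combinatorial analysis and graph theory}, Congr. Numer. 10 (1974), 39--51.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{F} P. Frankl, \emph{The Erd\H os--Ko--Rado theorem is true for $n=ckt$}, Colloq. Math. Soc. J\'anos Bolyai 18 (1978), 365--375.
\bibitem{FK} P. Frankl and A. Kupavskii, \emph{The Hajnal--Rothschild problem}, arXiv:2502.06699.
\bibitem{Fri} E. Friedgut, \emph{On the measure of intersecting families, uniqueness and stability}, Combinatorica 28 (2008), 503--528.
\bibitem{Fu} Z. F\"uredi, \emph{Geometrical solution of an intersection problem for two hypergraphs}, European J. Combin. 5 (1984), 133--136.
\bibitem{HKL} C. Hoppen, Y. Kohayakawa and H. Lefmann, \emph{Hypergraphs with many Kneser colorings}, European J. Combin. 33 (2012), 816--843; extended version arXiv:1102.5543.
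\bibitem{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024), 109653.
\bibitem{Mar} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.
\bibitem{Wil} R. M. Wilson, \emph{The exact bound in the Erd\H os--Ko--Rado theorem}, Combinatorica 4 (1984), 247--257.
\bibitem{Wit} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. 28 (1975), 100--113.
\end{thebibliography}

\end{document}
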